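\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\ct}{ct}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\ssum}{\sideset{}{^\sharp}\sum}

\title{A large sieve for the shape of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
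\begin{document}

\begin{abstract}
We evaluate the smoothed sum of a unitary Eisenstein series over the shapes of cubic fields with discriminant of size $X$, with error $O(X^{9/14+\epsilon})$. This improves the exponent $13/15$ of Hough and Lee, and is smaller than the exponent $2/3$ known for cusp forms. The main new tool is a large sieve inequality for ring class characters, averaged over the discriminant.
\end{abstract}
\maketitle

\section{Introduction}

The ring of integers of a cubic field $K$, taken modulo $\Z$ and up to similarity, is a plane lattice $\Lambda_K$, called the shape of $K$. Shapes become equidistributed as the discriminant grows, but fields with discriminant of size $X$ stay below height $O(X^{1/6})$ in the modular surface. Hough and Lee \cite{HL24} showed that this produces terms of order $X^{11/12}$ in the Weyl sums of Eisenstein series, with an error $O(X^{13/15+\epsilon})$. Our subject is this error.

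As in \cite{HL24}, shapes are normalized by two binary cubic forms of discriminant $\pm1$,
\[
x_+=108^{-1/4}(0,3,0,-1),\qquad x_-=(0,\alpha,0,\beta),\quad \alpha>0,\quad 4\alpha^3\beta=1.
\]
If the ring of integers of $K$ corresponds to the form $v\mapsto\lambda x_\pm(vg)$, with $\lambda>0$ and $g\in\mathrm{SL}_2(\R)$, then $\Lambda_K=\Z^2g$. Hough and Lee take $\alpha=\beta$, and the Minkowski metric corresponds to $\alpha=3\beta$. Any fixed choice is allowed below. Let $\E$ be the Eisenstein series with constant term
\[
\E^c(y)=y^{\frac{1+z}2}+\frac{\zeta^*(z)}{\zeta^*(1+z)}y^{\frac{1-z}2},\qquad \zeta^*(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z).
\]

\begin{theorem}\label{main}
Let $z\ne0$ be purely imaginary and let $F\in C_c^\infty(\R^+)$ have Mellin transform $\tilde F$. Summing over isomorphism classes of $S_3$ cubic fields,
\begin{align*}
S^\pm(X):={}&\sum_KF\Big(\frac{\pm\Disc K}X\Big)\E(\Lambda_K)\\
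={}&C_\pm(z)\tilde F\Big(\frac{11+z}{12}\Big)X^{\frac{11+z}{12}}
+\frac{\zeta^*(z)}{\zeta^*(1+z)}C_\pm(-z)\tilde F\Big(\frac{11-z}{12}\Big)X^{\frac{11-z}{12}}
+O_{F,z,\epsilon}\big(X^{\frac9{14}+\epsilon}\big),
\end{align*}
where, with $n_+=3$ and $n_-=1$,
\[
C_\pm(z)=\frac{\zeta(\frac{2+z}3)}{24\,n_\pm\,\zeta(2)\zeta(\frac{7+2z}3)}\int_0^{2\pi}|x_\pm(\cos\theta,\sin\theta)|^{\frac{z-1}3}d\theta .
\]
\end{theorem}

The theorem is unconditional. Its implied constant is ineffective, because we use Siegel's theorem. The beta integral and the functional equation of $\zeta$ turn the main terms into those of \cite{HL24}. Taking a Mellin transform in $X$ shows that, for either sign, $\sum_K\E(\Lambda_K)|\Disc K|^{-w}$ continues to $\RE w>9/14$, with poles at most at $(11\pm z)/12$.

We sieve for maximal orders with moduli $q\le Z$, which leaves a tail of size $X/Z$. After Poisson summation, the trivial bound for the dual sums is $Z^2$, and this leads to the exponent $2/3$. To go further we sort the dual forms by their Hessians. The dual sum becomes an average, over characters $\chi$ of quadratic orders, of
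\[
L\Big(\frac{1+z}2,\chi^3\Big)\sum_q\mu(q)\lambda_{\chi^2}(q),
\]
where $\lambda_\chi$ denotes the coefficients of the $L$-function. When $\chi^4\neq1$, the large sieve of Theorem \ref{LS} gives square root cancellation in $q$ on average, in the critical range. When $\chi^4=1$ we make up the loss by averaging the $L$-value.

We do not reach $O(X^{1/2+\epsilon})$, which is the natural goal. In the critical range our estimate is as strong as the one obtained by applying the Generalized Riemann Hypothesis to each $\chi$. A smaller exponent by this route would need cancellation between different characters, or in the tail of the sieve.

\subsection{Related work}
Cubic fields were counted by Davenport and Heilbronn \cite{DH71}. The secondary term was established in \cite{BST13} and \cite{TT13}, and Bhargava, Taniguchi and Thorne \cite{BTT24} reduced the error to $O(X^{2/3+\epsilon})$. Ahlquist \cite{A26} recently obtained the exponent $\frac23-\frac1{591}$ from the quasi-Riemann hypothesis, now a theorem, and the exponent $\frac12$ for the smoothed count under GRH. He too finds cancellation in the sum over $q$, by writing the sieve weights as Artin characters of an overring. Passing to an overring changes the shape, so that argument does not apply directly to Weyl sums.

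Equidistribution of shapes is due to Terr \cite{T97}, and to Bhargava and Harron \cite{BH16} in degree up to five. Hough \cite{H19} bounded the cuspidal Weyl sums by $O(X^{2/3+\epsilon})$. We do not revisit those sums here. From \cite{HL24} we take the idea of subtracting the reducible forms, weighted by $\E^c$, from each term of the sieve. Mean values over class group characters were studied by Duke, Friedlander and Iwaniec \cite{DFI95}, and Ditchen \cite{D13} proved a large sieve for complex class group characters which is suited to much longer sums than ours.

\section*{Notation and conventions}

Fix a small $\epsilon>0$. We write $A\pl B$ for $A\ll X^{O(\epsilon)}B$, and $n\sim N$ for $N\le n<2N$. A quantity is negligible if it is $O_A(X^{-A})$ for all $A$. The largest integer whose square divides $n$ is $n_\square$. We fix a smooth $\omega:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
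\[
s=\frac{1+z}2,\qquad Z=X^{5/14},\qquad Y=X^{3/14+\epsilon}.
\]
The groups $G=\mathrm{SL}_2(\R)$ and $\Gamma=\mathrm{SL}_2(\Z)$ act on row vectors, and $e_1=(1,0)$. Write $g=n_ua_yr_\theta$, where $r_\theta$ is a rotation and
\[
n_u=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad a_y=\begin{pmatrix}y^{-1/2}&0\\0&y^{1/2}\end{pmatrix},\qquad dg=du\,\frac{dy}{y^2}\,\frac{d\theta}{2\pi}.
\]
Thus $y(g)=|e_1g|^{-2}$. Let $\Gamma_\infty=\{\pm n_u:u\in\Z\}$, and let $\mathcal F\subset\Gamma_\infty\backslash G$ be the usual fundamental domain for $\Gamma$.

\section{Review of Eisenstein series}

The series $\E(g)=\sum_{\Gamma_\infty\backslash\Gamma}y(\gamma g)^s$ is defined on $\RE s=\frac12$ by continuation. It depends only on the isometry class of $\Z^2g$. We use the following standard facts \cite{I02}, the second of which follows from the Fourier expansion and Parseval's identity:
\[
\E-\E^c\ll1\ \text{ on }\mathcal F,\qquad\int_0^1|\E(n_ua_y)|\,du\ll y^{-\epsilon}\quad(y\le1),\qquad\int_{\Gamma\backslash G}\E\,dg=0 .
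\]
By Selberg's eigenfunction principle we may fix a bi-$\mathrm{SO}_2$-invariant $\kappa\in C_c^\infty(G)$ with
\begin{equation}\label{kappa}
\int_G\psi(g)\kappa(g^{-1}h)\,dg=\psi(h)\qquad\text{for }\psi=\E,\ y^s,\ y^{1-s}.
\end{equation}
Let $\phi$ be the function on $\Gamma\backslash G$ equal to $\E(g)\omega(y/Y)$ on $\mathcal F$, and put $\E^\flat(y)=\E^c(y)\omega(y/Y)$.

\begin{lemma}\label{trunc}
The constant term of $\phi$ equals $\E^\flat(y)$ for $y>1/Y$, and is $O(y^{-\epsilon})$ for $y\le1$. Also $\int_{\Gamma\backslash G}\phi\,dg=\int_{\Gamma_\infty\backslash G}(\E^\flat-\E^c)\,dg$.
\end{lemma}
\begin{proof}
Use the facts above, and $y(\gamma g)\le1/y(g)$ for $\gamma\notin\Gamma_\infty$.
\end{proof}

\section{Binary cubic forms and quadratic orders}

Let $L$ be the lattice of integral forms $x=(a,b,c,d)=av_1^3+bv_1^2v_2+cv_1v_2^2+dv_2^3$, with the action $(gx)(v)=x(vg)$. The $\mathrm{GL}_2(\Z)$-classes in $L$ correspond to cubic rings. There are $O(T)$ classes with $0<|\Disc x|\le T$ \cite{S72}. If $\pm\Disc x>0$, write $x=\lambda g_xx_\pm$ with $\lambda>0$ and $g_x\in G$. The stabilizer of $x_\pm$ consists of $n_\pm$ rotations. Fix the sign, and define
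\[
\Phi(\lambda hx_\pm)=F(\lambda^4)\kappa(h),\qquad\Phi_X(x)=\Phi(X^{-1/4}x),
\]
with $\Phi=0$ elsewhere. Then $\Phi$ is smooth, $\mathrm O_2$-invariant and compactly supported in $\{\Disc\neq0\}$. Consequently $\Phi_X(g^{-1}x)\neq0$ implies, with $y=y(g)$,
\begin{equation}\label{supp}
|a|\ll X^{1/4}y^{-3/2},\qquad\text{and}\qquad|b|\asymp X^{1/4}y^{-1/2}\ \text{ if }a=0.
\end{equation}

\begin{lemma}\label{pairs}
For $T,M>0$ there are $O(TM)$ classes of pairs $(x,v)\in L\times\Z^2$ with $|\Disc x|\asymp T$, $x(v)\neq0$ and $|vg_x|^2\le M$.
\end{lemma}
\begin{proof}
It suffices to count primitive $v$. If $M\ge1$, each $x$ has $O(M)$ of them. If $M<1$, take $v=e_1$ and suppose $y(g_x)\sim y\ge1/M$. Each class has $\gg y$ representatives with $0\le u(g_x)\le y$. Their coefficients are $\ll T^{1/4}(y^{-3/2},y^{-1/2},y^{1/2},y^{3/2})$, and this box has $O(T)$ integer points with $a\ne0$. Sum $T/y$ over dyadic $y$.
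\end{proof}

\subsection{Quadratic orders}
For a discriminant $D\ne0$, let $\cO_D\subset K_D$ be the quadratic order, $f=f_D$ its conductor, and $I_D$ its group of invertible fractional ideals. Ideals are invertible unless we say otherwise. The standard bound
\begin{equation}\label{nu}
\nu_b(D):=\#\{c\bmod2b:c^2\equiv D\bmod4b\}\ll\tau(|b|)\,(b,D)_\square
\end{equation}
implies
\begin{equation}\label{ideals}
\#\{\fa\subset\cO_D:\Nm\fa=p^m\}\ll(m+1)p^{\min(\lfloor m/2\rfloor,\,v_p(f))}.
\end{equation}
Put $\iota=\sqrt D/\sqrt{|D|}$ and identify $K_D\otimes\R$ with $\R^2$ by the basis $1,\iota$. Let $\mathbb T=(K_D\otimes\R)^\times/\R^\times$, represented by elements of norm $\pm1$. Its identity component consists of the $e^{\iota\theta}$, and its Haar measure is $d\theta$.

For nonsquare $D$ define the compact group
\[
\cG_D=(I_D\times\mathbb T)/\{(\gamma\cO_D,\gamma^{-1}):\gamma\in K_D^\times\}.
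\]
The class number formula and Siegel's theorem give $\vol\cG_D=|D|^{1/2+o(1)}$. For a character $\chi$ of $\cG_D$, define $j=j(\chi)$ by $\chi(e^{\iota\theta})=e^{ij\theta}$, and put
\[
\lambda_\chi(n)=\sum_{\fa\subset\cO_D,\ \Nm\fa=n}\chi(\fa),\qquad L_D(w,\chi)=\sum_n\lambda_\chi(n)n^{-w}.
\]
We have $\chi(\bar\fa)=\bar\chi(\fa)$. Each $\chi$ comes from a primitive character of $\cG_{D^*}$, where $D=D^*l^2$. The primitive Hecke $L$-function $L(w,\chi)$ has degree two over $\Q$, conductor $|D^*|$, and analytic conductor $\ll|D^*|(1+|j|)^2$. For squarefree $n$, $\lambda_\chi(n)$ is its $n$th coefficient if $(n,l)=1$, and is $0$ otherwise. Applying \eqref{ideals} at the primes dividing $f$ gives
\begin{equation}\label{imprim}
|L_D(s,\chi)|\ll f^\epsilon|L(s,\chi)|.
\end{equation}
By genus theory, $\cG_D$ has $O(|D|^\epsilon)$ real characters. The number $h_3(D)$ of characters with $\chi^3=1$ is $\ll f^\epsilon h_3(D/f^2)$, so \cite{DH71} gives
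\begin{equation}\label{h3}
\sum_{|D|\sim D_0}f_D\,h_3(D)\ll D_0^{1+\epsilon}.
\end{equation}

If $\chi$ is real, then $L(w,\chi)=L(w,\chi_{d_1})L(w,\chi_{d_2})$, where $d_1d_2=D^*$ and each $d_i$ is $1$ or a fundamental discriminant. We say that $\chi$ has type $\{d_1,d_2\}$. Suppose instead that $\chi$ has order $4$ and $\chi^2$ has type $\{d_1,d_2\}$. The representation induced from $\chi$ has dihedral image of order $8$, whose two noncyclic subgroups of order $4$ fix $K_{d_1}$ and $K_{d_2}$. Hence, for either $d=d_i$, there is a quadratic Hecke character $\eta$ of $K_d$ with
\begin{equation}\label{eta}
L(w,\chi)=L(w,\eta),\qquad|D^*|=|d|\,\Nm(\operatorname{cond}\eta).
\end{equation}
The character $\eta$ determines $D^*$, and determines the primitive character up to inversion.

\subsection{Dual forms}
Let $\hat L$ consist of the forms $\xi=(\xi_0,3\xi_1,3\xi_2,\xi_3)$ with $\xi_i\in\Z$, viewed also as integral symmetric trilinear forms. It is dual to $L$ under the $G$-invariant pairing $\langle x,\xi\rangle=a\xi_3-b\xi_2+c\xi_1-d\xi_0$. Fourier transforms refer to this pairing. The Hessian of $\xi$ is the quadratic form
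\[
H_\xi=(\xi_1^2-\xi_0\xi_2,\ \xi_1\xi_2-\xi_0\xi_3,\ \xi_2^2-\xi_1\xi_3).
\]
Let $\hat L_D$ be the set of nonsingular $\xi$ for which the primitive part of $H_\xi$ has discriminant $D$. The next lemma is a form of Eisenstein's correspondence; see \cite{B04}.

\begin{lemma}\label{param}
Up to isomorphism, the elements of $\hat L_D$ are the forms $v\mapsto\Tr(\delta v^3/\sqrt D)$ on $\fa\in I_D$, where $\delta\in K_D^\times$ and $\fn=\delta\fa^3\subset\cO_D$. The isomorphisms among them are generated by $(\fa,\delta)\mapsto(\gamma\fa,\gamma^{-3}\delta)$ and conjugation. The content of $H_\xi$ is $\Nm\fn$.
\end{lemma}
\begin{proof}
Identify $\Z^2$ with an ideal $\fa$ so that $H_\xi$ is proportional to the norm. This identification is unique up to $K_D^\times$ and conjugation. A cubic form with Hessian proportional to $v\bar v$ is a combination of $v^3$ and $\bar v^3$, which gives $\delta$. The trace dual of $\cO_D$ is $\cO_D/\sqrt D$, so integrality means $\delta\fa^3\subset\cO_D$. The Hessian is $\Nm\delta\,(\Nm\fa)^2\Nm v$, and $\Nm v/\Nm\fa$ is primitive.
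\end{proof}

\section{Conditions of maximality}

Let $\Lambda$ run over the $p+1$ sublattices of index $p$ in $\Z^2$. Let $L_\Lambda$ be the set of $x\in L$ for which $p^{-2}x$ is an integral form on $\Lambda$. When $e_1\in\Lambda$, this says that $p^2\mid a$ and $p\mid b$. By \cite{DH71}, $x$ is nonmaximal at $p$ exactly when it lies in $pL$ or in some $L_\Lambda$. A form outside $pL$ lies in at most one $L_\Lambda$. So, as in \cite{BST13}, nonmaximality is detected by $A_p+B_p$, where
\[
A_p=\sum_\Lambda\one_{L_\Lambda},\qquad B_p=\one_{pL}-\sum_\Lambda\one_{L_\Lambda\cap pL}.
\]
Throughout, $qk$ is squarefree and $W_{q,k}=\prod_{p\mid q}A_p\prod_{p\mid k}B_p$. On nonsingular forms, $\sum_{q,k}\mu(qk)W_{q,k}$ is the indicator of maximality.

Let $\alpha_p(\xi)$ be the number of $\Lambda$ with $\xi(\Lambda,\Lambda,\Z^2)\subset p^2\Z$, and put $\alpha_q=\prod_{p\mid q}\alpha_p$. The following lemma rearranges a calculation used in \cite{TT13}.

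\begin{lemma}\label{FT}
The normalized Fourier transform of $W_{q,k}$ modulo $(qk)^2$ is
\[
\hat W_{q,k}(\xi)=\mu(k)q^{-3}k^{-5}\alpha_q(\xi)\one(k\mid H_\xi).
\]
\end{lemma}
\begin{proof}
Take $e_1\in\Lambda$. The lattice $L_\Lambda$ has index $p^3$, and its annihilator modulo $p^2$ is given by $p^2\mid\xi_0,\xi_1$ and $p\mid\xi_2$. Thus $\hat A_p=p^{-3}\alpha_p$. The lattice $L_\Lambda\cap pL$ has index $p^5$, and its annihilator is the line $\xi_0\equiv\xi_1\equiv\xi_2\equiv0\bmod p$. These $p+1$ lines meet only at $0$, and their union is $\{p\mid H_\xi\}$. Since $\hat\one_{pL}=p^{-4}\one_{p\hat L}$, we get $\hat B_p=-p^{-5}\one(p\mid H_\xi)$.
\end{proof}

\begin{lemma}\label{alpha}
On $\hat L_D$, the weight $\alpha_q$ depends only on $\fn$, and vanishes unless $\Nm\fn=q^2e$ for an integer $e$. We have
\begin{equation}\label{alphasum}
\sum_{\Nm\fn=q^2e}\alpha_q(\fn)\ll(qe)^\epsilon(q,f)\,e_\square .
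\end{equation}
If $D$ is not a square and $q=q_0q_1$ with $q_0=(q,ef)$, then
\begin{equation}\label{factor}
\sum_{\Nm\fn=q^2e}\alpha_q(\fn)\chi(\fn)=\lambda_{\chi^2}(q_1)\sum_{\Nm\fn=q_0^2e}\alpha_{q_0}(\fn)\chi(\fn).
\end{equation}
\end{lemma}
\begin{proof}
The congruences defining $\alpha_p$ force $p^2\mid H_\xi$. By trace duality, the condition on $\Lambda\subset\fa$ is $\delta(\cO_D\Lambda)^2\fa\subset p^2\cO_D$. If $\fn\subset p^2\cO_D$, every $\Lambda$ qualifies. Otherwise the condition is that $\Lambda=\fp\fa$ and $\fn\fp^2\subset p^2\cO_D$, where $\fp$ is one of the at most two ideals of index $p$, invertible or not. Now \eqref{alphasum} follows prime by prime from \eqref{ideals}, applied to $p^{-2}\fn$ in the first case and to $\fn$ in the second.

If $p\mid q_1$, then $\cO_D$ is maximal at $p$ and $p^2\,\|\,\Nm\fn$. So $\alpha_p(\fn)=1$ if the $p$-part of $\fn$ is the square of an ideal of norm $p$, and $\alpha_p(\fn)=0$ otherwise. This gives \eqref{factor}.
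\end{proof}

\section{A large sieve for ring class characters}

In this section $D$ is not a square, and all size parameters lie between $1$ and a fixed power of $X$. Coefficients $a_n$ and $c_\fa$ have modulus at most $1$. We put
\[
M(\chi)=\sum_{n\le N}\mu^2(n)a_n\lambda_\chi(n).
\]

\begin{theorem}\label{LS}
We have
\[
\sum_{|D|\sim D_0}\ \sum_{\substack{\chi\in\hat\cG_D,\ \chi^2\ne1\\|j|\le J}}|M(\chi)|^2\pl JD_0^{1/2}(D_0+N)N.
\]
\end{theorem}

The family has about $JD_0^{3/2}$ members, so the bound is essentially sharp for $N\le D_0$. The proof takes three lemmas.

Fix an even smooth $\varpi$, supported in $[-1,1]$, such that $\hat\varpi(j)=\int\varpi(\theta)e^{-ij\theta}d\theta$ is nonnegative and is at least $1$ on $[-1,1]$. Fourier inversion on $\cG_D$ gives
\begin{equation}\label{trace}
\frac1{J\vol\cG_D}\sum_\chi\hat\varpi(j/J)\chi(\fa)=\sum_\gamma\varpi(J\theta),
\end{equation}
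summed over the generators $\gamma=(\Nm\fa)^{1/2}e^{\iota\theta}$ of $\fa$ with $|\theta|\le1/J$.

We pass from character sums to $L$-values by the approximate functional equation \cite[Theorem 5.3]{IK04} and Mellin inversion. For nontrivial primitive characters of analytic conductor at most $C$, the mean square of $L(s,\cdot)$ is $\pl$ the maximum, over $N\pl C^{1/2}$ and over $c_\fa$, of $N^{-1}$ times the mean square of $\sum_{\Nm\fa\le N}c_\fa\chi(\fa)$.

\subsection{A single quadratic field}

\begin{lemma}\label{oneD}
For each $D$, with $\fa$ restricted to integral ideals prime to $f$,
\[
\sum_{|j|\le J}\Big|\sum_{\Nm\fa\le N}c_\fa\chi(\fa)\Big|^2\pl(J|D|^{1/2}+N)N,\qquad\sum_{|j|\le J}|L(s,\chi)|^2\pl J|D|^{1/2}.
\]
\end{lemma}
\begin{proof}
Insert $\hat\varpi(j/J)$ and apply \eqref{trace} to $\fa\bar\fb$. The generators $(B+\Delta\sqrt D)/2$ that occur have $B\ll N$ and $\Delta\ll N/(J|D|^{1/2})$. Each arises from $\pl1$ pairs $\fa,\fb$. This proves the first bound. The second follows by applying the first to each $D^*$, and using convexity for the trivial character.
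\end{proof}

\begin{lemma}\label{quad}
Let $\eta$ run over the quadratic Hecke characters of a quadratic field $K_d$ with conductor of norm at most $C$. Then
\[
\sum_\eta\Big|\sum_{\Nm\fn\le N}c_\fn\eta(\fn)\Big|^2\pl N\min\big(C+|d|^{1/2}N^2,\ C^{1/2}N+|d|^{1/4}C^{3/2}\big).
\]
In particular $\sum_\eta|L(s,\eta)|^2\pl|d|^{3/2}C$.
\end{lemma}
\begin{proof}
A smooth sum over ideals of a nontrivial quadratic character, with conductor of norm $C'$, is $\pl(|d|C')^{1/2}$, even with a coprimality condition. This is the P\'olya--Vinogradov bound, obtained by moving a Mellin contour to the line with real part $\epsilon$. By genus theory, $\pl1$ characters $\eta$ share the same odd part $\fd$ of their conductor. So there are $\pl C$ characters in all.

For the second bound in the minimum, open the square and use Cauchy's inequality in $\fb=\fn_1\fn_2$. After smoothing the sum over $\fb$, we obtain
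\[
\pl N\Big(\sum_{\Nm\fb\le N^2}\Big|\sum_\eta\eta(\fb)\Big|^2\Big)^{1/2}\pl N\big(CN^2+|d|^{1/2}C^3\big)^{1/2}.
\]

For the first bound we may assume, at a cost $\pl1$, that the $\fn$ are odd and lie in one ideal class modulo squares. Choose a prime $\fn_0$ in this class with norm exceeding $2C+N$, and write $\fn\fn_0=(\beta_\fn)\fb_\fn^2$. After a further bounded subdivision, the $\beta_\fn$ lie in one square class at each place above $2$ and $\infty$. Let $\eta_\beta$ be the character of $K_d(\sqrt\beta)/K_d$. Hilbert's product formula gives
\[
\eta(\fn)=\pm\eta_{\beta_\fn}(\fd)\qquad\text{for }(\fn,\fd)=1,
\]
with a sign independent of $\fn$. By positivity, extend the sum smoothly to all odd ideals $\fd$ of norm at most $2C$, and open the square. The $\pl N$ pairs with $\fn_1\fn_2$ a square contribute $\pl C$ each. For the other pairs, $\eta_{\beta_{\fn_1}\beta_{\fn_2}}$ is nontrivial with conductor of norm $\ll N^2$, and contributes $\pl|d|^{1/2}N$.

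The last assertion follows from the first bound, with $N\pl(|d|C)^{1/2}$.
\end{proof}

\subsection{The average over discriminants}
We remove the real characters with a nonnegative weight that vanishes on them.

\begin{lemma}\label{weighted}
Let $p\sim X^\epsilon$ be prime and let $D_0\ge X^{4\epsilon}N$. Writing $p\cO_D=\fp\bar\fp$,
\[
\sum_{\substack{|D|\sim D_0\\(D/p)=1}}\ \sum_{|j|\le J}|\chi(\fp)-\chi(\bar\fp)|^2\,|M(\chi)|^2\pl JD_0^{3/2}N.
\]
\end{lemma}
\begin{proof}
By multiplicativity and subdivision, assume that $a_n$ is supported on squarefree $n\sim N$ prime to $2p$, in one class modulo $8$ and with one value of $(n/p)$. Fix the sign of $D$ and a smooth dyadic majorant $V(D/D_0)\ge0$. It suffices to show that $\Sigma\pl D_0N$, where
\[
\Sigma=\sum_{(D/p)=1}\sum_l\frac{V(D/D_0)}{J\vol\cG_{D/l^2}}\sum_{\chi\in\hat\cG_{D/l^2}}\hat\varpi(j/J)\big(2-\chi(\fp^2)-\chi(\bar\fp^2)\big)\Big|\sum_na_{ln}\lambda_\chi(n)\Big|^2 .
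\]
Here $l$ runs over the positive integers for which $D/l^2$ is a discriminant. All terms are nonnegative, and those with $l>1$ are added to simplify the count.

\emph{Reduction to a count.} The pairs $(l,\fa)$ with $\fa\subset\cO_{D/l^2}$ of norm $n/l$ correspond to the forms $(n,b,c)$ of discriminant $D$, with $b$ taken modulo $2n$ and with $l$ the content. The elements of $\fa$ are $(B+\Delta\sqrt D)/2l$, where $B=2nu+b\Delta$ and $u,\Delta\in\Z$. So \eqref{trace} gives
\[
\Sigma=\sum_{n,m}a_n\bar a_m\big(2\mathcal N(n,m)-\mathcal N(n,p^2m)\big).
\]
Here $\mathcal N(n,m')$ is the sum of $V(D/D_0)\varpi(J\theta)$ over these forms with $(D/p)=1$, and over coprime $u,\Delta$ with
\[
nu^2+bu\Delta+c\Delta^2=m',\qquad B+\Delta\sqrt D=2\sqrt{nm'}\,e^{\iota\theta},\quad|\theta|\le1/J.
\]
Thus $0<B\ll pN$ and $\Delta\ll pN/D_0^{1/2}$. The terms with $\Delta=0$ have $m'=n$, and contribute $\pl D_0N$. In the other terms we may also admit square $D$. Indeed, choosing $D,n,b,\Delta,u$ in turn shows that these add $\pl N^2$.

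\emph{Poisson summation.} Fix $\Delta\neq0$. We may now take $u$ modulo $\Delta$ and $b\in\Z$. The number of admissible $u$ is
\[
\rho_{n,m'}(\Delta)=\#\{u\in(\Z/\Delta)^\times:nu^2\equiv m'\}.
\]
For each of them, $B$ runs over a progression modulo $\Delta^2$, and $D=(B^2-4nm')/\Delta^2$. The condition $(D/p)=1$ depends on $B$ modulo $p\Delta^2$. Let $\rho(\Delta)$ be the value of $\rho_{n,m}$ at the part of $\Delta$ prime to $p$. Since $(nm/p)=1$, the number of $u$ times the proportion of $B$ with $(D/p)=1$ equals $\rho(\Delta)$ times the following factor.
\[
\begin{array}{c|cc}&p\nmid\Delta&p\mid\Delta\\\hline
m'=m&(p-3)/2p&(p-1)/p\\
m'=p^2m&(p-1)/p&0\end{array}
\]
For the upper right entry, $\rho_{n,m}=2\rho$, and $D$ is equidistributed modulo $p$ along the progression because $p\nmid B$.

The weight is smooth in $B$ on the scale $\Delta^2D_0/(pN)\gg X^\epsilon p\Delta^2$. So the sum over each progression may be replaced by an integral, with negligible error. Since $dB/\Delta^2=dD/2B$,
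\[
\frac1{\Delta^2}\int V(D/D_0)\varpi(J\theta)\,dB=\frac{D_0}{\sqrt{nm'}}\,\Omega\Big(J\Delta\sqrt{\frac{D_0}{nm'}}\Big),\qquad\Omega(t)=\frac14\int V(\tau)\frac{\varpi(J\theta)}{\cos\theta}\,d\tau,
\]
where $\sin\theta=t|\tau|^{1/2}/2J$. For $D>0$, read $\sinh$ and $\cosh$. The function $\Omega$ is even, and its support and derivatives are bounded uniformly in $J$.

Write $\rho=1*\rho'$, so that $\rho'$ is supported on integers prime to $p$. The terms with $\Delta\ne0$ become
\begin{equation}\label{offdiag}
2D_0\sum_{n,m}\frac{a_n\bar a_m}{\sqrt{nm}}\sum_r\rho'(r)\,\Xi\Big(rJ\sqrt{\frac{D_0}{nm}}\Big),
\end{equation}
where
\[
\Xi(t)=\sum_{h\ge1}\Big[\Big(\frac{p-3}p+\frac{p+1}p\one_{p\mid h}\Big)\Omega(ht)-\frac{p-1}{p^2}\one_{p\nmid h}\,\Omega(ht/p)\Big].
\]
The support of $\Xi$ restricts $r$ to $r\le R$, for some $R\ll pN/D_0^{1/2}\ll N^{1/2}$. Its Mellin transform is
\[
\tilde\Omega(w)\zeta(w)\Big(\frac{p-3}p+\frac{p+1}{p^{1+w}}-\frac{p-1}{p^2}(p^w-1)\Big).
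\]
The last factor vanishes at $w=1$ and cancels the pole of $\zeta$. We may therefore separate $n$ and $m$ in \eqref{offdiag} by Mellin inversion on $\RE w=\epsilon$. It remains to prove, for bounded sequences with the same support as $a_n$, that
\begin{equation}\label{bilinear}
\sum_{r\le R}\Big|\sum_{n,m}a'_na''_m\rho'(r)\Big|\pl N^2 .
\end{equation}

\emph{The bilinear sum.} The values $\rho'(2^i)$ are bounded, are independent of $n,m$, and vanish for $i>3$. At an odd prime $\ell\ne p$ we have $\rho'(\ell^i)=0$ for $i>2$, and
\[
\rho'(\ell)=\Big(\frac{nm}\ell\Big)-\one_{\ell\mid n}-\one_{\ell\mid m}+\ell\,\one_{\ell\mid n}\one_{\ell\mid m},\qquad
\rho'(\ell^2)=\one_{\ell\mid n}\one_{\ell\mid m}\Big(1+\ell\Big(\frac{nm/\ell^2}\ell\Big)\Big).
\]
Factor the odd part of $r$ as $r_0r_1r_2r_3r_4^2$ according to these five terms. Then $\rho'(r)$ is a sum of $\pl1$ expressions $r_3r_4\,(\frac{nm}{r_0})\,b'_nb''_m$. The sequences $b',b''$ are bounded, independent of $r_0$, and supported on multiples of $r_1r_3r_4$ and of $r_2r_3r_4$ respectively. Since $r_0^2\ll N/(r_1r_2r_3r_4)$, Cauchy's inequality and the classical large sieve for primitive Dirichlet characters bound the sum over $r_0$ by
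\[
\ll r_3r_4\cdot\frac N{r_1r_3r_4}\cdot\frac N{r_2r_3r_4}=\frac{N^2}{r_1r_2r_3r_4}.
\]
Summing over $r_1,\dots,r_4$ proves \eqref{bilinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LS}]
First suppose that $D_0\ge X^{4\epsilon}N$. We use the density theorem of Brumley, Thorner and Zaman \cite[\S1]{BTZ}. Consider the cuspidal representations of $\mathrm{GL}_1$ and $\mathrm{GL}_2$ over $\Q$ with analytic conductor at most $C$ and central character trivial on $\R^+$. For $\frac12\le\sigma\le1$, their $L$-functions have in total $O((CT)^{c(1-\sigma)})$ zeros with real part at least $\sigma$ and height at most $T$, where $c$ is absolute.

Call such a representation exceptional if it has a zero with $\sigma=1-\epsilon$ and $T=X$. In our range there are $\pl1$ of these. If $\pi$ is nontrivial and not exceptional, the explicit formula bounds the smoothed sum of $\lambda_\pi(p)\log p$ over $p\sim P=X^\epsilon$ by $O(P^{1-\epsilon}\log X)$.

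Let $\chi^2\ne1$. Then $L(w,\chi^2)$ is either cuspidal or a product of two nontrivial Dirichlet $L$-functions. Suppose that none of its factors is exceptional, and that the quadratic character of $K_D$ is not exceptional. For $p\nmid D$, the quantity $1+(D/p)-\lambda_{\chi^2}(p)$ is $0$ at inert primes and is $|\chi(\fp)-\chi(\bar\fp)|^2$ at split primes. Its sum over $p\sim P$ is $\gg P/\log P$. Summing Lemma \ref{weighted} over $p$ handles all such $\chi$.

A cuspidal $L(w,\chi^2)$ determines $K_D$ through its central character. So the remaining $\chi$ are of two kinds. In the first, $K_D$ is one of $\pl1$ fields. This allows $\pl D_0^{1/2}$ values of $D$, and Lemma \ref{oneD} suffices. In the second, $\chi$ has order $4$ and the type of $\chi^2$ contains one of $\pl1$ discriminants $d$. For each $d$ and $l$, apply \eqref{eta} and the second bound of Lemma \ref{quad}, with $C=2D_0/(l^2|d|)$. The total is $\pl(D_0^{1/2}N+D_0^{3/2})N$.

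For general $D_0$ we enlarge the conductor by an auxiliary prime, a device familiar from \cite{HB95}. Let $\mathcal P$ be the set of primes $\ell\sim P_1=X^{2\epsilon}(1+N/D_0)^{1/2}$, and put $a'_n=a_n/\#\{\ell\in\mathcal P:\ell\nmid n\}\ll1/|\mathcal P|$. Let $M'$ be the sum with coefficients $a'_n$, and let $\chi^{(\ell)}$ be the pullback of $\chi$ to $\cG_{D\ell^2}$. Then $M(\chi)=\sum_\ell M'(\chi^{(\ell)})$. By Cauchy's inequality and the case already proved, the sum in the theorem is
\[
\pl|\mathcal P|^{-1}J(D_0P_1^2)^{3/2}N\pl JD_0^{1/2}(D_0+N)N.\qedhere
\]
\end{proof}

\subsection{A mixed moment}

\begin{proposition}\label{moment}
Let $U\ge1$ and $Q=UN$. Then
\[
\sum_{|D|\sim D_0}\min(U,f_D)\sum_{|j|\le J}|L(s,\chi^3)M(\chi^2)|\pl J\big(D_0^{3/2}Q^{1/2}+D_0^{13/12}Q\big).
\]
\end{proposition}
\begin{proof}
Take first the $\chi$ with $\chi^4\neq1$. Cubing has fibres of size $h_3(D)$, and squaring has fibres of size $\pl1$. Use $\min(U,f)^2\le Uf$, Cauchy's inequality, Lemma \ref{oneD} with \eqref{h3}, and Theorem \ref{LS}. The contribution is
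\[
\pl(UJD_0^{3/2})^{1/2}\big(JD_0^{1/2}(D_0+N)N\big)^{1/2}\ll J(D_0^{3/2}Q^{1/2}+D_0Q).
\]

Now let $\chi^4=1$, so that $L(s,\chi^3)=L(s,\chi)$. Consider those $\chi$ for which $\chi^2$ has type $\{d_1,d_2\}$ with $|d_1|\sim R$ and $|d_1|\le|d_2|$. We claim that, summed over these $D$ and $\chi$,
\[
\sum|L(s,\chi)|^2\pl D_0\min(R^{3/2},D_0^{1/2}),\qquad\sum|M(\chi^2)|^2\pl D_0(N+N^2/R).
\]
We use two results of Heath-Brown \cite{HB95}. With $d$ running over $1$ and the fundamental discriminants,
\[
\sum_{|d|\le R}\Big|\sum_{n\le N}\mu^2(n)b_n\chi_d(n)\Big|^2\pl(R+N)\sum|b_n|^2,\qquad\sum_{|d|\le R}|L(s,\chi_d)|^2\pl R.
\]
In the first claim, the bound $D_0^{3/2}$ is convexity. The bound $D_0R^{3/2}$ follows from the second result of Heath-Brown when $\chi$ is real. When $\chi$ has order $4$, it follows from \eqref{eta} and Lemma \ref{quad} with $C=2D_0/(l^2|d_1|)$, summed over $d_1$ and $l$.

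For the second claim, write $D=d_1d_2l^2$ and fix $l$. Then $|d_2|\le R_2=2D_0/(Rl^2)$, where $R_2\ge R$, and
\[
M(\chi^2)=\sum_{(n_1n_2,l)=1}\mu^2(n_1n_2)a_{n_1n_2}\chi_{d_1}(n_1)\chi_{d_2}(n_2).
\]
On a block $n_i\sim N_i$, apply the quadratic large sieve in each variable. This gives $\pl(R+N_1)(R_2+N_2)N\ll R_2(R+N)N$. Summing over $l$ proves the claim.

By Cauchy's inequality, these characters contribute
\[
\pl\min(U,D_0^{1/2})\,D_0\min(R^{3/4},D_0^{1/4})\big(N^{1/2}+NR^{-1/2}\big).
\]
For the term $N^{1/2}$, use $\min(U,D_0^{1/2})\le U^{1/2}D_0^{1/4}$. For the other term, use $\min(R^{1/4},D_0^{1/4}R^{-1/2})\le D_0^{1/12}$.
\end{proof}

\section{Twisted orbital integrals}

Define
\[
I_{q,k}=\int_{\Gamma\backslash G}\phi(g)\sum_{x\in L}W_{q,k}(x)\Phi_X(g^{-1}x)\,dg .
\]
Poisson summation gives
\begin{equation}\label{poisson}
I_{q,k}=X\int_{\Gamma\backslash G}\phi(g)\sum_{\xi\in\hat L}\hat W_{q,k}(\xi)\,\hat\Phi\Big(\frac{X^{1/4}}{q^2k^2}g^{-1}\xi\Big)dg=I^0_{q,k}+I^1_{q,k},
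\end{equation}
where $I^0_{q,k}$ collects the singular $\xi$ and $I^1_{q,k}$ the others. This section proves the following bound.

\begin{proposition}\label{nonsing}
We have $\sum_{q,k}\mu(qk)\,\omega(qk^3/Z)\,I^1_{q,k}\pl X^{9/14}$.
\end{proposition}

\subsection{Expansion in characters}
Let $\xi_*(v)=2^{-3/2}\Tr(v^3/\iota)$, a real cubic form depending only on the sign of $D$. For a Schwartz function $\Psi$ and $\lambda>0$, put
\[
\mathcal V_\Psi(\lambda,\chi)=\int_G\int_{\mathbb T}|th|^{-2s}\,\bar\chi(t)\,\Psi(\lambda h^{-1}\xi_*)\,dt\,dh,
\]
where $t$ is regarded as a vector in $\R^2$.

\begin{lemma}\label{arch}
For all $A,i\ge0$,
\[
\int_G|\Psi(\lambda h^{-1}\xi_*)|\,dh\ll\frac{(1+\lambda)^{-A}}\lambda,\qquad(\lambda\partial_\lambda)^i\mathcal V_\Psi(\lambda,\chi)\ll\frac{(1+\lambda)^{-A}(1+\lambda^2|j|)^{-A}}\lambda .
\]
\end{lemma}
\begin{proof}
Write $h^{-1}=r_{\theta'}\operatorname{diag}(\tau,\tau^{-1})r_\theta$ with $\tau\ge1$, so that $dh\ll\tau\,d\tau\,d\theta\,d\theta'$. The function $\psi(\theta)=\xi_*(e_1r_\theta)$ has simple zeros. The first two coefficients of the form then show that $\|h^{-1}\xi_*\|\gg\tau+\tau^3|\psi(\theta)|$. The integral over $\theta$ is therefore $\ll(1+\lambda)^{-A}/(\lambda\tau^3)$, which gives the first bound.

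Next, $\int_{\mathbb T}|th|^{-1}dt\ll1$ uniformly in $h$. For $D<0$ this follows from $\int_{\mathbb T}|th|^{-2}dt=\pi$. For $D>0$, on each component and after translating $\theta$, we have $|th|^2\gg\varrho^2\sinh^2\theta+\varrho^{-2}$ for some $\varrho\gg1$, and this suffices. So $\mathcal V_\Psi\ll\lambda^{-1}(1+\lambda)^{-A}$.

Multiply $t$ by $e^{\iota\theta}$, multiply $h$ on the left by the inverse matrix, and differentiate at $\theta=0$. The derivative of $\xi_*$ is a multiple of $\Tr(v^3)$, hence of its cubic covariant $\operatorname{Jac}\xi_*$. Moreover $\lambda h^{-1}\operatorname{Jac}\xi_*=\lambda^{-2}\operatorname{Jac}(\lambda h^{-1}\xi_*)$. Thus $j\mathcal V_\Psi=\lambda^{-2}\mathcal V_{\Psi_1}$, where $\Psi_1$ is a constant times the derivative of $\Psi$ along the polynomial vector field $\operatorname{Jac}$. This is again a Schwartz function, and we iterate. Likewise $\lambda\partial_\lambda$ only changes the Schwartz function.
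\end{proof}

\begin{lemma}\label{expand}
Let $D$ be a nonsquare, let $c(\fn)=c(\bar\fn)$ have polynomial growth, and let $\tau>0$. Then
\begin{multline*}
\sum_{\xi\in\Gamma\backslash\hat L_D}\frac{c(\fn)}{|\Gamma_\xi|}\int_G\E(g)\hat\Phi(\tau g^{-1}\xi)\,dg\\
=\frac{c_0|D|^{s/2}}{\vol\cG_D}\sum_\chi L_D(s,\chi^3)\sum_{\fn\subset\cO_D}c(\fn)\chi(\fn)\,\mathcal V_{\hat\Phi}\big(\tau(\Nm\fn)^{1/2}|D|^{1/4},\chi^3\big),
\end{multline*}
where $c_0$ depends only on $s$ and the sign of $D$.
\end{lemma}
\begin{proof}
The summand on the left is $\mathrm{GL}_2(\Z)$-invariant. By Lemma \ref{param} we may sum instead over $(\fa,\delta)$ modulo $K_D^\times$, again dividing by the orders of stabilizers.

For $\mathbf y=[\fa,t]\in\cG_D$, let $\Lambda(\mathbf y)$ be the lattice $t\fa$ scaled to covolume one. Choose $t$ with $t^3=\delta$ in $\mathbb T$. There are $3$ choices if $D<0$, and one if $D>0$. On $\Lambda(\mathbf y)$ the form $\xi$ becomes $\pm(\Nm\fn)^{1/2}|D|^{1/4}\xi_*$. The integral over $G$ is therefore
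\[
\mathcal E(\mathbf y)=\int_G\E(\Lambda(\mathbf y)h)\,\hat\Phi(\lambda h^{-1}\xi_*)\,dh,\qquad\lambda=\tau(\Nm\fn)^{1/2}|D|^{1/4}.
\]
For fixed $\fn$, the group $K_D^\times$ acts freely on the triples $(\fa,\delta,t)$. Its orbits correspond to the solutions of $\mathbf y^3=[\fn,1]$. Since cubing locally multiplies measure by $3$,
\[
\sum_{\mathbf y^3=[\fn,1]}\mathcal E(\mathbf y)=\frac3{\vol\cG_D}\sum_\chi\chi(\fn)\int_{\cG_D}\mathcal E(\mathbf y)\bar\chi^3(\mathbf y)\,d\mathbf y .
\]
The lemma now follows from Hecke's formula
\[
\zeta(2s)\int_{\cG_D}\E(\Lambda(\mathbf y)h)\bar\chi(\mathbf y)\,d\mathbf y=\Big(\frac{|D|}4\Big)^{s/2}L_D(s,\chi)\int_{\mathbb T}|th|^{-2s}\bar\chi(t)\,dt .
\]
For $\RE s>1$ this is obtained by summing over nonzero vectors of $\fa$ up to sign, and moving each vector to $1$ by $K_D^\times$. It continues to $\RE s=\frac12$, where $\zeta(2s)\neq0$.
\end{proof}

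\subsection{Proof of Proposition \ref{nonsing}}
Fix $k$, and use a smooth partition of unity to restrict to $q\asymp Q\ll Z/k^3$. By Lemmas \ref{FT} and \ref{alpha}, a contributing $\xi\in\hat L_D$ has $\Nm\fn=q^2e$ with $k\mid e$. Its scale parameter is
\[
\lambda=\frac{X^{1/4}e^{1/2}|D|^{1/4}}{qk^2}\asymp\Big(\frac{e|D|^{1/2}}H\Big)^{1/2},\qquad H=\frac{Q^2k^4}{X^{1/2}}.
\]
By Lemma \ref{arch}, the terms below with $\lambda>X^\epsilon$ are negligible.

\emph{Square discriminants.} If $D=f^2$, then $\cO_D$ has at most four units and Picard group $(\Z/f)^\times/\pm1$. So each $\fn$ arises from $\pl1$ classes $\xi$. Use $\phi\ll Y^{1/2}$, the bound \eqref{alphasum}, and Lemma \ref{arch}. The contribution is
\[
\pl\frac{XY^{1/2}}{Q^3k^5}\sum_{ef\pl H}\ \sum_{q\asymp Q}(q,f)\,e_\square\Big(\frac H{ef}\Big)^{1/2}\pl\frac{XY^{1/2}H}{Q^2k^5}=\frac{(XY)^{1/2}}k .
\]
Summed over $k$ and $Q$, this is $\pl X^{17/28}$.

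\emph{Nonsquare discriminants.} Here $H_\xi(e_1)$ is a nonzero multiple of $q^2k$. So the squared norm of the argument of $\hat\Phi$ in \eqref{poisson} is
\[
\gg\frac{yX^{1/2}}{q^2k^3}\gg yX^{-3/14}.
\]
The region $y\ge Y$ is therefore negligible, and we may replace $\phi$ by $\E$. Unfold and apply Lemma \ref{expand}.

Fix $e$ and a range $|D|\sim D_0\pl(H/e)^2$. This fixes the order of magnitude of $\lambda$. By Lemma \ref{arch} we may suppose that $|j|\le J=X^{3\epsilon}\lambda^{-2}$. Apply \eqref{factor}, and restrict to $q_0\sim U$. There are $\pl1$ choices of $q_0\mid ef$. For each, the sum over $\fn$ on the right of \eqref{factor} is $\pl\min(U,f)\,e_\square$, by \eqref{alphasum}.

Separate $q_1$ from the other variables by Mellin inversion in $q$. By Lemma \ref{arch}, the transform of the smooth weight, including $q^{-3}\mathcal V_{\hat\Phi}$, is $\ll Q^{-3}\lambda^{-1}(1+t^2)^{-1}$. What remains of the sum over $q_1$ is
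\[
M(\chi^2)=\sum_{q_1\ll Q/U,\ (q_1,e)=1}\mu(q_1)q_1^{-it}\lambda_{\chi^2}(q_1).
\]
The conditions $(q_1,f)=1$ and $(q_1,k)=1$ are automatic, so the coefficients do not depend on $D$, $\chi$ or $q_0$. By \eqref{imprim} and Proposition \ref{moment}, this range contributes
\[
\pl\frac{Xe_\square}{Q^3k^5}\,D_0^{-1/4}\lambda^{-3}\big(D_0^{3/2}Q^{1/2}+D_0^{13/12}Q\big)
\pl\frac{Xe_\square}{Q^3k^5}\Big(\Big(\frac He\Big)^{5/2}Q^{1/2}+\Big(\frac He\Big)^{5/3}Q\Big).
\]
The sum over $e$ converges, and leaves $X^{-1/4}Q^{5/2}k^5+X^{1/6}Q^{4/3}k^{5/3}$. Since $Q\ll Z/k^3$, the sum over $Q$ and $k$ is
\[
\pl X^{-1/4}Z^{5/2}+X^{1/6}Z^{4/3}\ll X^{9/14}.
\]
This proves the proposition. \qed

\section{Singular and reducible forms}

The term to be subtracted for the reducible forms is
\[
R_{q,k}=\int_{\Gamma_\infty\backslash G}\E^\flat(y)\sum_{x=(0,b,c,d)\in L}W_{q,k}(x)\Phi_X(g^{-1}x)\,dg .
\]
We abbreviate $\mu(k)\sum_{q_1q_2=q}$ to $\sum^\sharp$, and inside this sum we write $m=q_1k$ and $r=q_2k$. Let $\varphi(a)=\int\Phi(a,b,c,d)\,db\,dc\,dd$, and define
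\[
\mathcal M(t)=t\sum_{a\in\Z\setminus0}\varphi(at)-\int_\R\varphi,\qquad
\mathcal A(y)=X\ssum r^{-2}m^{-3}\mathcal M(m^2X^{-1/4}y^{3/2}).
\]
Note that $\mathcal M(t)\ll\min(t,1)$. The main terms will come from
\[
P_{q,k}=\int_{\Gamma_\infty\backslash G}\E^c(y)\mathcal A(y)\,dg .
\]

\begin{proposition}\label{sing}
We have $\sum_{qk^3\le2Z}|I^0_{q,k}-R_{q,k}-P_{q,k}|\pl X^{9/14}$.
\end{proposition}

This is the combination of the next two lemmas, in which
\[
\mathcal B(y)=\ssum r^{-2}\sum_{m\mid b}\iint\Phi_X(a_y^{-1}(0,b,c,d))\,dc\,dd,\qquad R^*_{q,k}=\int_{\Gamma_\infty\backslash G}\E^\flat\mathcal B\,dg .
\]

\subsection{The singular integral}

\begin{lemma}
We have $\sum_{qk^3\le2Z}|I^0_{q,k}-R^*_{q,k}-P_{q,k}|\pl X^{3/4}Y^{-1/2}\le X^{9/14}$.
\end{lemma}
\begin{proof}
For fixed $a,b$, the means of $A_p$ and $B_p$ over $c,d$ are $p^{-2}+\one(p^2\mid a,\ p\mid b)$ and $-p^{-2}\one(p^2\mid a,\ p\mid b)$. So the mean of $W_{q,k}$ is
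\[
\overline W(a,b)=\ssum r^{-2}\one(m^2\mid a,\ m\mid b).
\]
A nonzero singular $\xi$ has a unique multiple root, which is rational. Moving it to $e_1$ gives $\xi_0=\xi_1=0$. Unfold, and undo the Poisson summation in $a$ and $b$. With $\varrho=X\hat W_{q,k}(0)\hat\Phi(0)$, we find
\[
I^0_{q,k}=\varrho\int_{\Gamma\backslash G}\phi\,dg+\int_{\Gamma_\infty\backslash G}\phi(g)\Big[\sum_{a,b}\overline W(a,b)\iint\Phi_X(g^{-1}x)\,dc\,dd-\varrho\Big]dg .
\]
The terms with $a=0$ give $\mathcal B(y)$. If $a\ne0$, then \eqref{supp} gives $m\ll\min(Z,X^{1/8}y^{-3/4})$, so $m\ll Z^{1/3}X^{1/12}y^{-1/2}$. The summand is smooth in $b$ on the scale $X^{1/4}y^{-1/2}$. This scale exceeds $m$ by a factor $\gg\max(X^{1/21},X^{1/4}y^{-1/2}/Z)$. Hence the sum over $b$ may be replaced by an integral, and the total error is negligible. The bracket becomes $\mathcal A(y)+\mathcal B(y)$, and $\phi$ may then be replaced by its constant term.

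Both $\mathcal A$ and $\mathcal B$ are $\ll X^{3/4}y^{3/2}\sum_{q_1q_2=q}r^{-2}m^{-1}$. So by Lemma \ref{trunc}, replacing that constant term by $\E^\flat$ costs $\pl X^{3/4}Y^{-1/2}$ after summing over $q,k$. Finally $\mathcal A(y)=-\varrho$ for $y\ge Y$. Lemma \ref{trunc} therefore gives $\varrho\int\phi=\int(\E^c-\E^\flat)\mathcal A$, which completes $\int\E^\flat\mathcal A$ to $P_{q,k}$.
\end{proof}

\subsection{The reducible integral}

\begin{lemma}
We have $\sum_{qk^3\le2Z}|R_{q,k}-R^*_{q,k}|\pl X^{9/16}Y^{3/8}\pl X^{9/14}$.
\end{lemma}
\begin{proof}
For $x=(0,b,c,d)$, put $\Delta=c^2-4bd$ and
\[
w_b(\Delta)=\frac12\int_G\E^\flat(y)\Phi_X(g^{-1}x)\,dg=\frac12F\Big(\frac{\pm b^2\Delta}X\Big)\int_G\E^\flat(y)\kappa(g^{-1}g_x)\,dg .
\]
Here $y(g_x)$ is a constant multiple of $|\Delta|^{1/2}/|b|$. So $w_b$ is $X^{1/4}/|b|$ times a function of $b^2\Delta/X$ with bounded derivatives, supported in a fixed compact subset of $\R^\times$. It vanishes unless $|b|\gg X^{1/4}Y^{-1/2}$.

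Let $\psi(t)=bt^2+ct+d$, and let $\sigma_r(x)$ count the $t\bmod r$ with $r^2\mid\psi(t)$ and $r\mid\psi'(t)$. From the definitions, $A_p(x)=\one_{p\mid b}+\sigma_p(x)$ and $B_p(x)=-\one_{p\mid b}\,\sigma_p(x)$. Thus $W_{q,k}(x)=\sum^\sharp\one_{m\mid b}\,\sigma_r(x)$. Modulo translation, the map $(\psi,t)\mapsto r^{-2}\psi(t+r\,\cdot)$ is a bijection onto the integral quadratics with leading coefficient $b$ and discriminant $\Delta/r^2$. Unfolding therefore gives
\[
R_{q,k}-R^*_{q,k}=\ssum\ \sum_{m\mid b}\Big(\sum_\Delta\nu_b(\Delta)w_b(r^2\Delta)-\frac12\int_\R w_b(r^2\Delta)\,d\Delta\Big).
\]
The function $\nu_b$ has period $4|b|$ and mean $\frac12$. Its $h$th unnormalized Fourier coefficient is a quadratic Gauss sum, of size $\ll(|b|(h,b))^{1/2}$. Using either Poisson summation or \eqref{nu}, the expression in parentheses is
\[
\ll X^{1/4}|b|^{-1+\epsilon}\min\Big(|b|^{1/2},\frac X{b^2r^2}\Big).
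\]
Each pair $(b,r)$ arises from at most $\tau(|b|)^2$ triples $(q_1,q_2,k)$. The sum over $r$ is $\ll X^{3/4}|b|^{-7/4+2\epsilon}$. Summing over $|b|\gg X^{1/4}Y^{-1/2}$ finishes the proof.
\end{proof}

\section{The sieve, and proof of Theorem \ref{main}}

\begin{lemma}\label{start}
We have $2S^\pm(X)=\sum_{q,k}\mu(qk)(I_{q,k}-R_{q,k})+O(X^{1/2+\epsilon})$.
\end{lemma}
\begin{proof}
The sum over $q,k$ restricts both integrals to maximal forms. A maximal form with $a=0$ has $b=\pm1$, so by \eqref{supp} it occurs only at $y\asymp X^{1/2}$. There $\phi$ and $\E^\flat$ vanish. Hence $\sum\mu(qk)R_{q,k}=0$, and reducible forms do not contribute to $\sum\mu(qk)I_{q,k}$.

Irreducible forms occur only at $y\ll X^{1/6}$, where $\phi=\E$. Unfold and use \eqref{kappa}. An $S_3$ field gives two $\Gamma$-classes with trivial stabilizer. The $O(X^{1/2+\epsilon})$ cyclic fields have hexagonal shape, and contribute $O(1)$ each.
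\end{proof}

\begin{lemma}\label{tail}
We have $\sum_{qk^3\ge Z}|I_{q,k}-R_{q,k}|\pl X/Z=X^{9/14}$.
\end{lemma}
\begin{proof}
Split the sum over $x$ in $I_{q,k}$ as $\Theta_0+\Theta_1$, according as $a=0$ or $a\neq0$. Then
\[
I_{q,k}-R_{q,k}=\int_{\mathcal F}(\phi-\E^\flat)\Theta_0-\int_{(\Gamma_\infty\backslash G)\setminus\mathcal F}\E^\flat\Theta_0+\int_{\mathcal F}\phi\,\Theta_1 .
\]
The weights in the first two integrals are bounded, and a form has at most three rational roots. In the third integral $\phi\ll y^{1/2}$. Summing over classes with $|\Disc x|\asymp X$, we get
\begin{equation}\label{twosums}
I_{q,k}-R_{q,k}\ll\sum_x|W_{q,k}(x)|+\sum_{\substack{(x,v):\ x(v)\ne0\\|vg_x|\ll1}}\frac{|W_{q,k}(x)|}{|vg_x|}.
\end{equation}

We pass to overrings, as in \cite{BST13}. If $W_{q,k}(x)\neq0$, then $x=kx_1$ with $x_1\in L$, and $\prod_{p\mid k}|B_p(x)|\pl(k,\ct x_1)$, where $\ct$ is the content. The product $\prod_{p\mid q}A_p(x)$ counts the sublattices $\Lambda$ of index $q$ on which $x'=q^{-2}x_1$ is integral. On $\Lambda$ we have $|\Disc x'|\asymp X/(q^2k^4)$. The sublattice $q\Z^2\subset\Lambda$ is determined by a root of $x'$ modulo $q$, and there are $\pl(q,\ct x')$ such roots. So for given $q,k$, each class $x'$ receives total weight $\pl\ct x'$. Removing a content $t$ divides the discriminant by $t^4$, and $\sum t^{-3}$ converges. Hence the first sum in \eqref{twosums} is $\pl X/(q^2k^4)$.

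In the second sum put $v'=qv\in\Lambda$. Then $|v'g_{x'}|^2=q|vg_x|^2$, and $x'(v')=qx_1(v)$ is a nonzero multiple of $q$. So $(x',v')$ determines $q$ up to $\pl1$ choices. By Lemma \ref{pairs}, the terms with $q\sim Q$ and $|vg_x|^2\sim M\ll1$ contribute in total
\[
\pl M^{-1/2}\cdot\frac X{Q^2k^4}\cdot QM .
\]
Summing over dyadic $M$ gives $\sum_{q\sim Q}|I_{q,k}-R_{q,k}|\pl X/(Qk^4)$. Now sum over dyadic $Q\gg\max(1,Z/k^3)$ and over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{start} and \ref{tail}, with Propositions \ref{nonsing} and \ref{sing}, give
\[
S^\pm(X)=\frac12\sum_{q,k}\mu(qk)\,\omega(qk^3/Z)P_{q,k}+O\big(X^{9/14+O(\epsilon)}\big).
\]
We evaluate the part of $P_{q,k}$ that comes from $y^s$. The other part follows on replacing $z$ by $-z$ and multiplying by $\zeta^*(z)/\zeta^*(1+z)$. Put $w=(2+z)/3$. Since $0<\RE w<1$, M\"untz's formula reads
\[
\int_0^\infty\mathcal M(t)t^{w-2}dt=\zeta(w)\int\Phi(x)|a|^{w-1}dx .
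\]
Hence the part in question is
\[
\frac12\int_0^\infty y^s\mathcal A(y)\frac{dy}{y^2}=\frac13X^{\frac{11+z}{12}}\zeta(w)\ssum r^{-2}m^{-1-2w}\int\Phi(x)|a|^{w-1}dx .
\]
This is $\ll X^{11/12}q^{-2+\epsilon}k^{-4}$, so the cutoff $\omega(qk^3/Z)$ can be removed at a cost $\pl X^{11/12}/Z$. The complete arithmetic sum is
\[
\sum_{q,k}\mu(qk)\ssum r^{-2}m^{-1-2w}=\prod_p\big(1-p^{-2}-p^{-1-2w}+p^{-3-2w}\big)=\frac1{\zeta(2)\zeta(1+2w)}.
\]

The map $(\lambda,h)\mapsto x=\lambda hx_\pm$ has degree $n_\pm$. Computing its Jacobian at the identity gives $dx=2\pi\lambda^3\,d\lambda\,dh$. For $h=n_ua_yr_\theta$ we have $|a|^{w-1}=\lambda^{w-1}y^{1-s}|x_\pm(e_1r_\theta)|^{w-1}$. By \eqref{kappa},
\[
\int\Phi(x)|a|^{w-1}dx=\frac1{4n_\pm}\tilde F\Big(\frac{11+z}{12}\Big)\int_0^{2\pi}|x_\pm(\cos\theta,\sin\theta)|^{\frac{z-1}3}d\theta .
\]
Collecting the factors gives $C_\pm(z)$. Since $\epsilon$ was arbitrary, the theorem follows.
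\end{proof}

\end{document}
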